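\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kn}{(K^*)^n}
\newcommand{\ba}{{\bf a}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bfe}{{\bf e}}
\newcommand{\bm}{{\bf m}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\kdots}{,\ldots,}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The optimal number of subspaces]{Linear equations with unknowns from a
multiplicative group: the optimal number of subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a field of characteristic $0$ and $\Ga$ a subgroup of $\Kn$ of finite
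rank $r$. Evertse proved that, outside finitely many $\Ga$-equivalence classes
of coefficients, the non-degenerate solutions $\bx\in\Ga$ of
$a_1x_1+\cdots+a_nx_n=1$ can be covered by $2^n$ proper linear subspaces, and
that $n$ subspaces may be needed. We show that the optimal bound is $2$ for
$n=2$, $6$ for $n=3$, and $2^n$ for every $n\geq4$, and that it holds for the
set of all solutions, degenerate or not. If $\Ga$ is finitely generated, we show
that $2^r$ subspaces suffice for the non-degenerate solutions, whatever the
value of $n$. This too is optimal. In both results we bound the number of
exceptional classes explicitly.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a field of characteristic $0$, $n\geq2$ is an integer, and
$\Ga$ is a subgroup of $\Kn$, under coordinatewise multiplication, whose rank
$r=\dim_\Q(\Ga\otimes\Q)$ is finite. Given $\ba=(a_1\kdots a_n)\in\Kn$, we study
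the equation
\begin{equation}\label{1.1}
a_1x_1+\cdots+a_nx_n=1\quad\mbox{in $\bx=(x_1\kdots x_n)\in\Ga$.}
\end{equation}
A solution is \emph{non-degenerate} if no non-empty subsum of the left-hand side
vanishes. The cosets of $\Ga$ in $\Kn$ are called \emph{$\Ga$-equivalence
classes}. The number of proper linear subspaces of $K^n$ needed to cover the
solutions of \eqref{1.1}, or the non-degenerate ones, depends only on the class
of $\ba$.

For $n=2$, Evertse, Gy\H{o}ry, Stewart and Tijdeman \cite{EGST} proved that
outside finitely many classes there are at most two solutions, which is best
possible. B\'erczes \cite{B} bounded the number of exceptional classes by
$2\exp(30^{20}(r+2))$.

For $n\geq3$ the number of non-degenerate solutions is bounded in terms of $n$
and $r$ \cite{ESS,AV}, but discarding finitely many classes does not make it
bounded in terms of $n$ alone \cite{EGST}. One therefore counts subspaces.
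Evertse and Gy\H{o}ry \cite{EG} showed, for groups of $S$-units, that outside
finitely many classes $2^{(n+1)!}$ proper subspaces cover the solutions, and
Evertse \cite{Evb} lowered this to $(n!)^{2n+2}$. Schlickewei and Viola
\cite{SV} obtained $\binom{2n+1}{n}-n^2-n-2$ for certain cyclic groups $\Ga$.
The best result known to us is due to Evertse \cite{Ev}: outside finitely many
classes, $2^n$ subspaces cover the non-degenerate solutions, and hence
$2^{n+1}-n-2$ subspaces cover all solutions. He also showed that no bound below
$n$ is possible.

In this paper we determine the optimal bound for every $n$. Put
\[
\nu(2)=2,\qquad \nu(3)=6,\qquad \nu(n)=2^n\quad(n\geq4),
\]
and let $E=\exp\big(((n+1)!)^7(r+1)\big)$.

\head{Theorem 1.} \emph{For every $\ba\in\Kn$ outside a union of at most $E$
$\Ga$-equivalence classes, the set of all solutions of \eqref{1.1}, degenerate
or not, can be covered by $\nu(n)$ proper linear subspaces of $K^n$.}
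\medskip

For finitely generated groups there is also a bound that does not involve $n$.

\head{Theorem 2.} \emph{Suppose that the torsion subgroup of $\Ga$ has finite
order $\omega$. Then for every $\ba\in\Kn$ outside a union of at most
$\omega^{n-1}E$ $\Ga$-equivalence classes, the non-degenerate solutions of
\eqref{1.1} can be covered by $2^r$ proper linear subspaces of $K^n$.}
\medskip

Thus for cyclic groups, such as those in \cite{SV}, two subspaces cover the
non-degenerate solutions. The condition on the torsion cannot be dropped. If
$\Ga$ consists of all pairs of complex roots of unity, then $r=0$, while the
equations $x_1+x_2=1+\zeta$, with $\zeta\neq\pm1$ a root of unity, lie in
infinitely many classes and have the linearly independent solutions $(1,\zeta)$
and $(\zeta,1)$.

Our last result says that $\nu(n)$ is the best bound in terms of $n$, and $2^r$
the best bound in terms of $r$. We say that $\Ga$ \emph{requires $q$ subspaces}
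if there are infinitely many $\Ga$-equivalence classes for which the
non-degenerate solutions of \eqref{1.1} cannot be covered by fewer than $q$
proper linear subspaces of $K^n$.

\head{Theorem 3.} (i) \emph{For every $n\geq2$ there is a finite set of primes
$S$ with the following property. If $\Ga_1$ is a subgroup of $K^*$ of finite
rank containing $-1$ and $S$, then $\Ga_1^n$ requires $\nu(n)$ subspaces.}

(ii) \emph{Let $r\geq1$, let $p>3\cdot4^r$ be a prime, and let $n=2p-2$. If $K$
contains the $p$-th roots of unity, then $\Kn$ has a finitely generated subgroup
of rank $r$ which requires $2^r$ subspaces.}
\medskip

By (i), Theorem 1 is sharp already for $S$-unit equations over $\Q$. We do not
determine the optimal bound for each individual pair $(n,r)$. As in the earlier
work, the proofs do not allow one to list the exceptional classes.

Two ideas are taken from Evertse \cite{Ev}: to move the solutions along a
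one-parameter subgroup with parameter $\la$, and to substitute $\la=-1$. We move
each minimal vanishing subsum separately, which takes care of the degenerate
solutions. For Theorem 2 we confine the exponents of $\la$ to a lattice of rank
at most $r$. Where \cite{Ev} quotes Laurent's theorem \cite{L}, we expand a
determinant and split it into vanishing subsums, as is done in
\cite{EGST,B,SV}, and then apply a bound of Amoroso and Viada \cite{AV}.

The one-parameter deformations are constructed in Section 2. Theorems 1 and 2
are deduced in Section 3. Sections 4 and 5 contain the examples for the two
parts of Theorem 3.

\section{Deformations of solutions}

Our only Diophantine input is the following result \cite[Theorem 6.2]{AV}.

\head{Lemma 2.1.} \emph{Let $d\geq1$, let $b_1\kdots b_d\in K^*$, and let $G$ be
a subgroup of $(K^*)^d$ of rank at most $\rho$. Then $b_1x_1+\cdots+b_dx_d=1$
has at most $(8d)^{4d^4(d+\rho+1)}$ non-degenerate solutions in $G$.}
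\medskip

We pass to homogeneous notation by putting $a_0=-1$, and $x_0=1$ for
$\bx\in\Ga$. The solutions of \eqref{1.1} then lie in
\[
H=\{(X_0\kdots X_n)\in K^{n+1}:\ a_0X_0+\cdots+a_nX_n=0\}.
\]
Dropping $X_0$ is an isomorphism from $H$ to $K^n$, so we may work with proper
subspaces of $H$. A solution is non-degenerate precisely if
$\sum_{j=0}^na_jx_j$ has no vanishing proper non-empty subsum.

A \emph{deformation} of $\ba$ is a tuple $(f_0\kdots f_n)$ of elements of
$K[\la,\la^{-1}]$ such that
\begin{itemize}
\item[(D1)] $f_j(1)=a_j$ for $j=0\kdots n$;
\item[(D2)] there is no $\eps\in\{-1,1\}^{n+1}$ for which
$(\eps_0f_0(-1)\kdots\eps_nf_n(-1))$ is a scalar multiple of $(a_0\kdots a_n)$.
\end{itemize}
A solution $\by$ \emph{lifts} to this deformation, with \emph{exponent}
$\bc\in\Z^{n+1}$, if
\begin{equation}\label{2.1}
\sum_{j=0}^ny_j\la^{c_j}f_j(\la)=0\quad\mbox{identically in $\la$.}
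\end{equation}

\head{Proposition 2.2.} \emph{Consider the $\Ga$-equivalence classes for which
the non-degenerate solutions of \eqref{1.1} span $K^n$.}

(i) \emph{All but at most $E$ of them contain a tuple $\ba$ having a deformation
to which every solution lifts.}

(ii) \emph{Suppose that $r\leq n$ and that the torsion subgroup of $\Ga$ has
finite order $\omega$. Then all but at most $\omega^{n-1}E$ of them contain a
tuple $\ba$ having a deformation to which all non-degenerate solutions lift,
with exponents in one subgroup of $\Z^{n+1}$ of rank at most $r$.}

\head{Proof.} Put $k=n(n-1)$ and $M=(n+1)!$. In each class under consideration
we fix a tuple $\ba$ and linearly independent non-degenerate solutions
$\bx_1\kdots\bx_n$ with $\bx_1=(1\kdots1)$. The point
\[
\bu=(\bx_2\kdots\bx_n)\in\Ga^{n-1}\subset(K^*)^k
\]
determines $\ba$. So it is enough to count the exceptional points $\bu$.

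\smallskip
\emph{Step 1: blocks and their types.}
Let $U=(U_2\kdots U_n)$, where each $U_i$ is a row of $n$ variables. Write the
determinant with rows $(1,\bx_1),(1,U_2)\kdots(1,U_n),(Y_0\kdots Y_n)$ as
$\sum_{j=0}^nF_j(U)Y_j$. Each $F_j$ is a sum of $n!$ terms, each of which is, up
to sign, a product of at most $n-1$ distinct variables. Since the vectors
$(1,\bx_i)$ form a basis of $H$, there is $\kappa\in K^*$ with
$F_j(\bu)=\kappa a_j$ for all $j$.

A \emph{block} is a pair $(\by,I)$, where $\by$ is a solution and $I$ is a
minimal non-empty subset of $\{0\kdots n\}$ with $\sum_{j\in I}a_jy_j=0$. For
each solution, $\{0\kdots n\}$ is a disjoint union of such sets $I$. For a
non-degenerate solution the only such set is $\{0\kdots n\}$.

Given a block, expand $\sum_{j\in I}F_j(U)Y_j$, with $Y_0=1$, into its at most
$M$ terms. Their values at $(\bu,\by)$ are non-zero and add up to $0$. Fix a
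partition $\mathcal P$ of the terms into parts whose values form minimal
vanishing sums. Let $R(\by,I)\subset\Z^k\times\Z^n$ be the set of differences of
the exponent vectors of two terms from the same part. Its elements have entries
in $\{0,\pm1\}$, at most $2n$ of them non-zero. The \emph{type} of the block
consists of $I$, $\mathcal P$, and the values of the monomials $(\bu,\by)^\bm$
for $\bm\in R(\by,I)$.

Divide a part with $\mu$ terms by one of these terms. This gives a
non-degenerate solution of an equation with $\mu-1$ unknowns and coefficients
$\pm1$, in a homomorphic image of $\Ga^n$. The equation and the group depend
only on the part, and not on $\ba$. By Lemma 2.1 there are at most
$(8M)^{4\mu^4(M+nr)}$ such solutions. As $\sum\mu^4\leq M^4$, the number of
types, for all classes together, is at most
\[
Q=2^{n+1}M^M(8M)^{4M^4(M+nr)}.
\]
Put $N=k(n+1)$. Using $M\geq6$, $k\leq M/3$ and $\log(8M)\leq2M/3$, we get
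\begin{equation}\label{2.2}
\log\big(Q^k(2n)^{N/2}\big)\leq\tfrac89M^7(r+1)+\tfrac13M(M^2+2M)\leq\log E.
\end{equation}

\emph{Step 2: construction of a deformation.}
Let $\gamma=(\gamma_2\kdots\gamma_n)\in(\Z^n)^{n-1}=\Z^k$ be primitive, that is,
its coordinates have greatest common divisor $1$. Write $\la^\gamma\bu$ for the
point with coordinates $\la^{\gamma_{ij}}x_{ij}$. Let $G$ be a greatest common
divisor in $K[\la,\la^{-1}]$ of the $F_j(\la^\gamma\bu)$. Since $G(1)\neq0$, we
may assume that $G(1)=\kappa$. Put
\[
f_j(\la)=F_j(\la^\gamma\bu)/G(\la)\quad(j=0\kdots n).
\]
Then (D1) holds, and the numbers $f_j(-1)$ are not all $0$.

We verify (D2) by the argument of \cite[Section 3]{Ev}. Put $\gamma_1=0$, and
$\gamma_{i0}=0$ for all $i$. A determinant with two equal rows vanishes, so
$\sum_jx_{ij}\la^{\gamma_{ij}}f_j(\la)=0$ for $i=1\kdots n$. If (D2) fails for
$\eps$, then substituting $\la=-1$ gives
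\[
\sum_{j=0}^n\eps_j(-1)^{\gamma_{ij}}a_jx_{ij}=0\quad(i=1\kdots n).
\]
Add to this $\sum_ja_jx_{ij}=0$. As $\bx_i$ is non-degenerate, it follows that
$\eps_j(-1)^{\gamma_{ij}}$ is independent of $j$. For $i=1$ this says that the
$\eps_j$ are equal. Hence all $\gamma_{ij}$ are even, which is impossible. So
$(f_0\kdots f_n)$ is a deformation.

Now let $(\by,I)$ be a block, and suppose that $(\gamma,\bc)$ is orthogonal to
$R(\by,I)$ for some $\bc\in\Q^n$. Put $c_0=0$. On replacing $(\bu,\by)$ by
$(\la^\gamma\bu,\la^\bc\by)$, all terms in a part of $\mathcal P$ are multiplied
by the same power of $\la$. Therefore
\begin{equation}\label{2.3}
\sum_{j\in I}y_j\la^{c_j}f_j(\la)=0
\end{equation}
in the integral domain $K[\la^\Q]$. The terms of \eqref{2.3} with $c_j$ in a
given class modulo $\Z$ add up to $0$ separately. Putting $\la=1$ and using the
minimality of $I$, we obtain
\begin{equation}\label{2.4}
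c_i-c_j\in\Z\quad\mbox{for $i,j\in I$.}
\end{equation}

\emph{Step 3: proof of} (i).
For a block $(\by,I)$, let $\Lambda(\by,I)$ be the space of $\gamma\in\Q^k$ such
that $(\gamma,\bc)$ is orthogonal to $R(\by,I)$ for some $\bc\in\Q^n$. It
depends only on the type of the block.

Suppose first that the intersection of these spaces, over all blocks of our
equation, is non-zero. Apply Step 2 to a primitive vector $\gamma$ in it. Then
every block satisfies an identity \eqref{2.3}. By \eqref{2.4} we can make its
exponents integral by multiplying with a power of $\la$. Adding these identities
over a partition of $\{0\kdots n\}$, we see that every solution lifts.

Otherwise there are $k$ blocks $(\by_1,I_1)\kdots(\by_k,I_k)$, not necessarily
distinct, whose spaces have intersection $0$. There are at most $Q^k$
possibilities for their types. Fix one, and put
$\bz=(\bu,\by_1\kdots\by_k)\in(K^*)^N$. Regard $R(\by_i,I_i)$ as a subset of
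$\Z^N$, supported on the coordinates of $\bu$ and $\by_i$. Let $\mathcal L$ be
the group generated by these $k$ sets, and let
$\mathcal L'=\Q\mathcal L\cap\Z^N$. A rational vector orthogonal to $\mathcal L$
has its first $k$ coordinates equal to $0$. So $\mathcal L'$ contains the first
$k$ unit vectors. A maximal linearly independent set of our generators spans a
subgroup of $\mathcal L'$ whose index is the greatest common divisor of its
maximal minors. Hence $[\mathcal L':\mathcal L]\leq(2n)^{N/2}$ by Hadamard's
inequality.

If $\bz'=(\bu',\by_1'\kdots\by_k')$ comes from any class with the same $k$
types, then $\bm\mapsto(\bz'/\bz)^\bm$ defines a homomorphism
$\mathcal L'/\mathcal L\to K^*$, and this homomorphism determines $\bu'/\bu$. So
at most $(2n)^{N/2}$ classes give rise to these types. Now (i) follows from
\eqref{2.2}.

\smallskip
\emph{Step 4: proof of} (ii).
Let $W=K^*\otimes\Q$, written additively. Then $\Ga_\Q=\Ga\otimes\Q$ is a
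subspace of $W^n$ of dimension $r$. For a non-degenerate solution $\by$, write
$R(\by)=R(\by,\{0\kdots n\})$. Let $\Lambda'(\by)$ be the space of
$g\in\Ga_\Q^{n-1}\subset W^k$ for which there is $h\in\Ga_\Q$ with
\begin{equation}\label{2.5}
\bm\cdot(g,h)=0\ \mbox{ in $W$ for all $\bm\in R(\by)$.}
\end{equation}

Suppose that some $g\neq0$ lies in all the spaces $\Lambda'(\by)$. Choose a
$\Q$-linear map $\varphi:W\to\Q$ which, applied coordinatewise, sends $g$ to a
non-zero vector $\gamma$. After scaling $\varphi$, we may assume that $\gamma$
is a primitive vector of $\Z^k$. Apply Step 2 to it. Given $\by$, take $h$ as in
\eqref{2.5} and put $\bc=\varphi(h)$. Then $(\gamma,\bc)$ is orthogonal to
$R(\by)$. By \eqref{2.3}, \eqref{2.4} and $c_0=0$, the solution $\by$ lifts with
exponent in $\{0\}\times(\varphi(\Ga_\Q)\cap\Z^n)$. This group has rank at most
$r$.

Otherwise, since $\dim\Ga_\Q^{n-1}=(n-1)r\leq k$, there are non-degenerate
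solutions $\by_1\kdots\by_k$ with $\bigcap_i\Lambda'(\by_i)=0$. If
$(\bu',\by_1'\kdots\by_k')$ has the same $k$ types, then
$(\bu'/\bu,\by_i'/\by_i)^\bm=1$ for all $\bm\in R(\by_i)$. So the image of
$\bu'/\bu$ in $\Ga_\Q^{n-1}$ lies in each $\Lambda'(\by_i)$, and $\bu'/\bu$ is a
torsion element of $\Ga^{n-1}$. Thus this case occurs for at most
$\omega^{n-1}Q^k\leq\omega^{n-1}E$ classes.\qed

\section{Proofs of Theorems 1 and 2}

Suppose first that the non-degenerate solutions of \eqref{1.1} do not span
$K^n$, so that one proper subspace covers them. Each degenerate solution has a
vanishing subsum with at least $2$ and at most $n-1$ terms, and there are
$2^n-n-2$ such subsums. So all solutions are covered by $2^n-n-1\leq\nu(n)$
subspaces. Both theorems hold for these classes, and it remains to treat the
classes of Proposition 2.2.

Given a deformation $(f_0\kdots f_n)$ and $\eps\in\{-1,1\}^{n+1}$, put
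\[
H_\eps=\Big\{X\in H:\ \sum_{j=0}^n\eps_jf_j(-1)X_j=0\Big\}.
\]
By (D2) this is a proper subspace of $H$, and $H_{-\eps}=H_\eps$. By
\eqref{2.1}, a solution with exponent $\bc$ lies in $H_\eps$ for
$\eps_j=(-1)^{c_j}$.

\head{Proof of Theorem 1.} Take a deformation as in Proposition 2.2 (i). The at
most $2^n$ spaces $H_\eps$ cover all solutions. This settles the case $n\geq4$.

Let $n\leq3$. After multiplying each $f_j$ by a power of $\la$ and adjusting the
exponents, we may assume that $f_j$ is a polynomial with constant term
$\alpha_j\neq0$. Let $d_j$ be its degree and $\beta_j$ its leading coefficient.
Let $D$ be the set of $j$ for which $d_j$ is maximal. For a proper non-empty
subset $I$ of $\{0\kdots n\}$, define
\[
L_I=\Big\{X\in H:\ \sum_{j\in I}\alpha_jX_j=0\Big\},\qquad
L_I'=\Big\{X\in H:\ \sum_{j\in I}\beta_jX_j=0\Big\}.
\]
These are proper subspaces of $H$, since no $a_j$ is zero.

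Let $\by$ be a solution with exponent $\bc$. Let $J$ be the set of $j$ for which
$c_j$ is minimal, and $J'$ the set of $j$ for which $c_j+d_j$ is maximal. The
lowest and highest coefficients in \eqref{2.1} give
\begin{equation}\label{3.1}
\sum_{j\in J}\alpha_jy_j=0,\qquad\sum_{j\in J'}\beta_jy_j=0.
\end{equation}
In particular $|J|,|J'|\geq2$. For every $j$ we have
$d_j\leq\max_i(c_i+d_i)-\min_ic_i$, with equality precisely if $j\in J\cap J'$.
So one of the following holds:
\begin{itemize}
\item[(a)] $J\cap J'=D$;
\item[(b)] $n=3$, and $J,J'$ are complementary sets of two elements.
\end{itemize}

Let $n=2$, so that (a) holds. If $|D|=1$, then $J$ is one of the two pairs
containing $D$, and $\by\in L_J$. If $|D|=2$, then $J=D$ or $J'=D$, so
$\by\in L_D\cup L_D'$. If $|D|=3$, then the $c_j$ are equal and
$\by\in H_{(1,1,1)}$. In each case two subspaces suffice.

Let $n=3$. We claim that \emph{if $J=\{i,j\}$, $J'=\{i',j'\}$ are as in} (b)
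\emph{and $d_i\neq d_j$ or $d_{i'}\neq d_{j'}$, then $(J,J')$ determines $\by$.}
Indeed, \eqref{3.1} determines $y_j/y_i$ and $y_{j'}/y_{i'}$, and \eqref{2.1}
becomes
\[
y_i\la^{c_i}\Big(f_i-\frac{\alpha_i}{\alpha_j}f_j\Big)+
y_{i'}\la^{c_{i'}}\Big(f_{i'}-\frac{\beta_{i'}}{\beta_{j'}}
\la^{d_{i'}-d_{j'}}f_{j'}\Big)=0.
\]
By the assumption on the degrees, one of the two expressions in parentheses is
non-zero, and hence both are. Their leading coefficients determine $y_{i'}/y_i$.
As $y_0=1$, the claim follows. Note also that any two solutions lie in a proper
subspace, since $\dim H=3$. There are four cases.

\emph{Case $|D|=1$.} In (a), the sets $J\setminus D$ and $J'\setminus D$ are
disjoint non-empty subsets of a set of three elements, so one of them is a
singleton. Thus in both (a) and (b), one of $J,J'$ is a pair containing $D$.
There are three such pairs $I$, and the six spaces $L_I,L_I'$ cover all
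solutions.

\emph{Case $|D|=2$.} The solutions with $J=D$ or $J'=D$ lie in $L_D\cup L_D'$.
For any other solution with (a), $J$ is one of the two triples containing $D$,
which gives two spaces $L_J$. By the claim there are at most four other
solutions with (b), and two subspaces cover them. The total is six.

\emph{Case $|D|=3$.} In (a) we have $J=D$ or $J'=D$, which gives two subspaces.
By the claim there are at most six solutions with (b), and three subspaces cover
them.

\emph{Case $|D|=4$.} Either the $c_j$ are all equal, or they are constant on
each of two complementary pairs. So four of the spaces $H_\eps$ cover all
solutions.\qed

\head{Proof of Theorem 2.} If $r>n$, the assertion follows from Theorem 1. If
$r\leq n$, take a deformation as in Proposition 2.2 (ii). A subgroup of
$\Z^{n+1}$ of rank at most $r$ meets at most $2^r$ residue classes modulo $2$.
So at most $2^r$ of the spaces $H_\eps$ are needed to cover the non-degenerate
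solutions.\qed

\section{Equations which require $\nu(n)$ subspaces}

In this section we prove Theorem 3 (i). The model is the equation
$x_1+\cdots+x_n=1+t$. For every proper non-empty subset $J$ of $\{1\kdots n\}$
it has a family of solutions with $\sum_{j\in J}x_j=1$ and
$\sum_{j\notin J}x_j=t$. This leads to $2^n-2$ subspaces, which is enough for
$n\leq3$. For $n\geq4$ we need a finer construction.

We split $\{0\kdots n\}$ into two sets $A,B$ and put
\[
f_j=1\quad(j\in A),\qquad f_j=1+\rho_j\la\quad(j\in B),
\]
where the $\rho_j$ are distinct non-zero rational numbers, to be chosen later.
We also define a set $C\subset\Z^{n+1}$ of $\nu(n)$ exponents.

If $n\leq3$, let $B=\{0\}$. Let $C$ consist of the $2^n-2$ vectors
$\bc\in\{0,1\}^{n+1}$ such that $c_0=0$ and $c_1\kdots c_n$ are not all equal.

If $n\geq4$, let $A=\{0,1\}$ and $m=|B|=n-1\geq3$. Write $\bc=(\bp,\bfe)$ with
$\bp=(c_0,c_1)$ and $\bfe=(c_j)_{j\in B}$. For $\bfe\in\{0,1\}^B$, let $|\bfe|$
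be the number of ones in $\bfe$. Let $C$ consist of the vectors $(\bp,\bfe)$
with $\bfe\in\{0,1\}^B$ and
\begin{equation}\label{4.1}
\left\{\begin{array}{ll}
\bp\in\{0,1\}^2&\mbox{and $|\bfe|=0$, or}\\
\bp\in\{(2,0),(1,2)\}&\mbox{and $|\bfe|=1$, or}\\
\bp\in\{(0,2),(1,0)\}&\mbox{and $|\bfe|=m-1$, or}\\
\bp\in\{(0,0),(2,1)\}&\mbox{and $2\leq|\bfe|\leq m-2$, $|\bfe|$ even, or}\\
\bp\in\{(2,2),(0,1)\}&\mbox{and $2\leq|\bfe|\leq m-2$, $|\bfe|$ odd.}
\end{array}\right.
\end{equation}
Then $|C|=4+2(2^m-2)=2^n$.

For $\bc\in C$, let $\ell(\bc)$ be the largest degree of the polynomials
$\la^{c_j}f_j$. It equals $1$ if $n\leq3$ or $\bfe=0$, and $2$ otherwise. Put
\[
V_\bc=\Big\{\bx\in\Q^{n+1}:\ \sum_{j=0}^nx_j\la^{c_j}f_j=0
\mbox{ in }\Q[\la]\Big\}.
\]
We need three lemmas. The first will give non-degeneracy.

\head{Lemma 4.1.} \emph{Let $\bc\in C$, and let $I$ be a proper non-empty subset
of $\{0\kdots n\}$. Then $\sum_{j\in I}x_j\la^{c_j}f_j\neq0$ for some
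$\bx\in V_\bc$.}

\head{Proof.} Write $g_j=\la^{c_j}f_j$ and $\ell=\ell(\bc)$. We first find a set
$T$ of $\ell+2$ indices such that any $\ell+1$ of the $g_j$ $(j\in T)$ are
linearly independent. If $n\leq3$, take the polynomials $1,\la,f_0$. If $n\geq4$
and $\bfe=0$, take three of the $f_j$ with $j\in B$. In the other cases it is
enough to find among the $g_j$ a basis of $\langle1,\la\rangle$ and a basis of
$\langle\la,\la^2\rangle$, neither containing a scalar multiple of $\la$. For
the first basis take two polynomials $1+\rho_j\la$. If there is only one, then
$|\bfe|=m-1$, so $\bp$ has an entry $0$ and we can use the polynomial $1$ as
well. For the second take two polynomials $\la(1+\rho_j\la)$. If there is only
one, then $|\bfe|=1$, so $\bp$ has an entry $2$ and we can use $\la^2$ as well.

Suppose that the lemma fails for $I$, and hence also for its complement. The
linear relation among the $g_j$ $(j\in T)$ has no vanishing proper non-empty
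subsum. So we may assume that $T\subset I$. Take $i\notin I$. Writing $g_i$ as a
linear combination of the $g_j$ $(j\in T)$, we get a vector of $V_\bc$ whose
subsum over $I$ equals $g_i$. This is a contradiction.\qed
\medskip

Given $\bc,\bc'\in C$, we consider bipartite graphs with left vertices
$0\kdots\ell(\bc)$ and right vertices $0\kdots\ell(\bc')$. The edge from the
left vertex $a$ to the right vertex $b$ is written $[a,b]$, or simply $ab$. We
say that an index $j\in A$ \emph{offers} the edge $[c_j,c_j']$, and that an
index $j\in B$ offers the two edges $[c_j,c_j']$ and $[c_j+1,c_j'+1]$.

\head{Lemma 4.2.} \emph{If $\bc\neq\bc'$, then one can select for each index at
most one of the edges it offers, in such a way that the resulting graph is
connected.}

\head{Proof.} We always select all edges offered by $A$. If $n\leq3$, these meet
all four vertices and include $01$ or $10$. If there are at least three distinct
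ones, the graph is connected. Otherwise they are $01$ and $10$, and we add the
edge $00$ offered by $j=0$.

Let $n\geq4$, and write $\bc=(\bp,\bfe)$, $\bc'=(\bp',\bfe')$. Put
$B_{ab}=\{j\in B:\ c_j=a,\ c_j'=b\}$. The elements of these sets offer the
following edges:
\[
B_{00}:\ 00,\,11;\qquad B_{11}:\ 11,\,22;\qquad
B_{01}:\ 01,\,12;\qquad B_{10}:\ 10,\,21.
\]
A set with at least two elements supplies both of its edges, and a singleton
supplies whichever we choose. We may interchange $\bc$ and $\bc'$.

\emph{Case 1: $\bfe=0$.} If $\bfe'=0$, take $00,11$; as $\bp\neq\bp'$, the set
$A$ supplies $01$ or $10$. If $2\leq|\bfe'|\leq m-2$, take $00,11,01,12$. If
$|\bfe'|=1$, take $00,11,01$; an edge from $A$ meets the right vertex $2$. If
$|\bfe'|=m-1$, take $11,01,12$; an edge from $A$ meets the right vertex $0$.

From now on $\bfe,\bfe'\neq0$, so that each of them has entries $0$ and $1$.

\emph{Case 2: $B_{01}$ and $B_{10}$ are empty.} Then $\bfe=\bfe'$ and
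$\bp\neq\bp'$. Since $m\geq3$, we can take $00,11,22$. This leaves three
components. By inspection of the last four lines of \eqref{4.1}, the two edges
from $A$ join two different pairs of them.

\emph{Case 3: exactly one of $B_{01},B_{10}$ is empty,} say $B_{10}$. Then
$B_{00}$ and $B_{11}$ are non-empty. If both are singletons, then $|\bfe|=1$,
$|\bfe'|=m-1$, and we use the table below. Otherwise take $00,11,22$. If
$|B_{01}|\geq2$, add $01,12$. If $|B_{01}|=1$, then $|\bfe'|=|\bfe|+1$, so
$\bp\neq\bp'$ by \eqref{4.1}. Hence an edge from $A$ joins two of the three
components, and one of $01,12$ attaches the third.

In the remaining cases $B_{01}$ and $B_{10}$ are both non-empty.

\emph{Case 4: $B_{00}$ and $B_{11}$ are empty.} If $|B_{01}|,|B_{10}|\geq2$,
take $01,12,10,21$. There are then two components, one containing the even left
vertices and the other the even right vertices. By the last two lines of
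\eqref{4.1}, $c_0$ and $c_0'$ are even, so $[c_0,c_0']$ joins the components.
Otherwise we may assume that $|B_{10}|=1$ and $|B_{01}|=m-1\geq2$. Then
$|\bfe|=1$, $|\bfe'|=m-1$, and we use the table.

In each row of the table, the two edges from $A$ form a spanning tree together
with either of the two triples.
\[
\begin{array}{cc|c|c|c}
&&&\mbox{Case 3: from}&\mbox{Case 4: from}\\
\bp&\bp'&\mbox{from }A&B_{00},B_{11},B_{01}&B_{01},B_{01},B_{10}\\ \hline
(2,0)&(0,2)&20,\ 02&11,\ 22,\ 01&01,\ 12,\ 10\\
(2,0)&(1,0)&21,\ 00&11,\ 22,\ 01&01,\ 12,\ 10\\
(1,2)&(0,2)&10,\ 22&00,\ 11,\ 12&01,\ 12,\ 21\\
(1,2)&(1,0)&11,\ 20&00,\ 22,\ 01&01,\ 12,\ 10
\end{array}
\]

\emph{Case 5: exactly one of $B_{00},B_{11}$ is empty.} Suppose that this is
$B_{11}$, so that $|\bfe|=|B_{10}|$ and $|\bfe'|=|B_{01}|$. If
$|\bfe|=|\bfe'|=1$ and $\bp=\bp'$, then $A$ supplies $22$ and one of $00,11$.
Take the other from $B_{00}$, and add $12,10$.

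Otherwise take $11,01,10$ from $B_{00},B_{01},B_{10}$. These edges connect the
four vertices labelled $0$ or $1$. If $|\bfe|=|\bfe'|=1$ and $\bp\neq\bp'$, then
$A$ supplies $21,02$ or $12,20$, and we are done. In the remaining situation we
may assume that $|\bfe|\geq2$, and we add $21$ from $B_{10}$. The right vertex
$2$ is then attached by $12$ from $B_{01}$ if $|\bfe'|\geq2$, and by an edge
from $A$ if $|\bfe'|=1$.

This argument uses only the second line of \eqref{4.1}. If the empty set is
$B_{00}$, replace each vertex label $a$ by $2-a$. This interchanges the roles of
$B_{ab}$ and $B_{1-a,1-b}$ and turns the third line of \eqref{4.1} into the
second, so the same argument applies.

\emph{Case 6: all four sets are non-empty.} From $B_{00},B_{11},B_{01},B_{10}$,
in this order, take $11,22,12,10$ if $c_0=0$, take $00,22,01,21$ if $c_0=1$, and
take $00,11,12,10$ if $c_0=2$. These edges connect all vertices other than the
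left vertex $c_0$, which is attached by $[c_0,c_0']$.\qed
\medskip

For $t\in\Q^*$, let $U_\bc(t)$ be the subspace of $K^{n+1}$ spanned by the
vectors $(t^{c_j}x_j)_j$ with $\bx\in V_\bc$. It is contained in
$H(t)=\{X\in K^{n+1}:\ \sum_jf_j(t)X_j=0\}$.

\head{Lemma 4.3.} \emph{The numbers $\rho_j$ can be chosen, independently of
$K$, such that for all but finitely many $t\in\Q^*$ we have
$U_\bc(t)+U_{\bc'}(t)=H(t)$ for any two distinct $\bc,\bc'\in C$.}

\head{Proof.} Put $z_j=\rho_jt$. The space $V_\bc$ is defined by the vanishing
of the coefficients of $1,\la\kdots\la^{\ell(\bc)}$. Multiplying the coefficient
of $\la^i$ by $t^i$, we see that $U_\bc(t)$ is defined by
\[
\sum_{j:\,c_j=i}X_j+\sum_{j\in B:\,c_j=i-1}z_jX_j=0\qquad(i=0\kdots\ell(\bc)).
\]
So a linear form $\sum w_jX_j$ vanishes on $U_\bc(t)$ precisely if there are
$s_0\kdots s_{\ell(\bc)}\in K$ with $w_j=s_{c_j}$ for $j\in A$ and
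$w_j=s_{c_j}+z_js_{c_j+1}$ for $j\in B$. If the form also vanishes on
$U_{\bc'}(t)$, with corresponding numbers $s_i'$, then
\begin{equation}\label{4.2}
\left\{\begin{array}{ll}
s_{c_j}-s'_{c_j'}=0&(j\in A),\\[1mm]
(s_{c_j}-s'_{c_j'})+z_j(s_{c_j+1}-s'_{c_j'+1})=0&(j\in B).
\end{array}\right.
\end{equation}
The unknowns $s_i,s_i'$ correspond to the vertices of the graph in Lemma 4.2.
Take a spanning tree of that graph. In the matrix of \eqref{4.2}, keep the rows
$j$ which supply the edges of the tree, and delete one column. The determinant
of the resulting square matrix is a polynomial $P_{\bc,\bc'}$ in the $z_j$, with
integer coefficients. Consider the product of those $z_j$ for which the tree
uses the second edge offered by $j$. Its coefficient in $P_{\bc,\bc'}$ is the
determinant of the oriented incidence matrix of the tree with one column
deleted, which is $\pm1$. So $P_{\bc,\bc'}\neq0$.

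Choose distinct non-zero rationals $\rho_j$ at which none of the polynomials
$P_{\bc,\bc'}$ vanishes. Then for all but finitely many $t$, none of them
vanishes at $z_j=\rho_jt$. For such $t$ the solution space of \eqref{4.2} has
dimension at most $1$, so it consists of the vectors with all $s_i,s_i'$ equal.
Thus every form vanishing on $U_\bc(t)+U_{\bc'}(t)$ is a multiple of
$\sum f_j(t)X_j$.\qed

\head{Proof of Theorem 3 (i).} Fix the $\rho_j$ as in Lemma 4.3. A vector space
over $\Q$ is not a finite union of proper subspaces. So by Lemma 4.1 we can
choose, for each $\bc\in C$, a set $\mathcal X_\bc\subset V_\bc$ of $n\nu(n)$
vectors with these two properties:
\begin{itemize}
\item any $\dim V_\bc$ of them form a basis of $V_\bc$;
\item for $\bx\in\mathcal X_\bc$, no proper non-empty subsum of
$\sum_jx_j\la^{c_j}f_j$ is the zero polynomial.
\end{itemize}
In particular, all coordinates of these vectors are non-zero. Let $S$ consist of
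$2$ and the primes dividing their numerators and denominators.

Let $t$ be a power of $2$, so large that the conclusion of Lemma 4.3 holds and
none of the above subsums vanishes at $\la=t$. Put $a_j=-f_j(t)/f_0(t)$, so that
$H=H(t)$. For $\bx\in\mathcal X_\bc$, the vector $(t^{c_j}x_j)_j$, divided by
its coordinate of index $0$, is a non-degenerate solution of \eqref{1.1} in
$\Ga_1^n$.

Suppose that fewer than $\nu(n)$ proper subspaces of $H$ cover these solutions.
For each $\bc\in C$, one of the subspaces contains the solutions coming from at
least $n\geq\dim V_\bc$ elements of $\mathcal X_\bc$, and hence contains
$U_\bc(t)$. Since $|C|=\nu(n)$, some subspace contains $U_\bc(t)$ and
$U_{\bc'}(t)$ with $\bc\neq\bc'$. This contradicts Lemma 4.3.

It remains to show that these tuples $\ba$ lie in infinitely many classes. One
of their coordinates equals $-(1+\rho t)^{\pm1}$, where $\rho$ is one of the
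$\rho_j$. If infinitely many $t$ gave the same class, then for some $b\in K^*$
the equation $bv-\rho t=1$ would have infinitely many solutions
$(v,t)\in\Ga_1^2$. This is impossible by Lemma 2.1.\qed

\section{Equations which require $2^r$ subspaces}

To keep the rank small, we replace the sets $\mathcal X_\bc$ by sets of vectors
of roots of unity. As in the example of \cite[Section 4]{Ev}, we get many
solutions by permuting coordinates. We use Erd\H{o}s's form \cite{Er} of the
Littlewood--Offord lemma: if $\delta_1\kdots\delta_q$ are non-zero real numbers,
then at most $\binom q{\lfloor q/2\rfloor}\leq2^q/\sqrt q$ of their $2^q$
subsums take any given value. The same holds in $K$, as one sees by applying a
$\Q$-linear map $K\to\Q$ which vanishes at no $\delta_i$.

\head{Lemma 5.1.} \emph{Let $h\geq1$ and $m\geq3h^2$ be integers. Let
$\xi_1\kdots\xi_m\in K$ be distinct, let $w_1\kdots w_m\in K$ be not all equal,
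and let $b\in K$. Then at most $m!/h$ permutations $\sigma$ of $\{1\kdots m\}$
satisfy $\sum_jw_j\xi_{\sigma(j)}=b$.}

\head{Proof.} Take a maximal family of disjoint pairs $\{i,j\}$ with
$w_i\neq w_j$. Suppose that it has at least $q=h^2$ members, and fix $q$ of
them. Interchanging the values of $\sigma$ within these pairs divides the
permutations into orbits of size $2^q$. Each interchange alters the sum by
$(w_i-w_j)(\xi_{\sigma(j)}-\xi_{\sigma(i)})\neq0$, independently of the others.
So at most $2^q/h$ permutations in each orbit give the value $b$.

Otherwise $w_j$ is constant outside a set $T$ with $|T|<2h^2$. After subtracting
this constant from all $w_j$ and changing $b$, we may assume that it is $0$.
Pick $i\in T$ with $w_i\neq0$. Given $\sigma$ on $T\setminus\{i\}$, there are
$m-|T|+1\geq h$ possible values of $\sigma(i)$. They occur equally often, and at
most one of them gives the value $b$.\qed

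\head{Proof of Theorem 3 (ii).} Put $m=p-1$, so that $n=2m$ and
$m\geq3\cdot4^r>r$. Let $\Ga$ be generated by all tuples of $p$-th roots of
unity together with the $r$ vectors which have $2$ in place $j$, $1/2$ in place
$m+j$, and $1$ elsewhere $(j=1\kdots r)$. This group has rank $r$. For
$t\in\{2,4,8,\ldots\}$ consider
\begin{equation}\label{5.1}
x_1+\cdots+x_m+tx_{m+1}+\cdots+tx_{2m}=-(1+t)\quad\mbox{in $\bx\in\Ga$.}
\end{equation}
This is an equation \eqref{1.1} with $a_1=-1/(1+t)$. The numbers $1+t$ are
distinct odd positive integers, so distinct $t$ give distinct classes. We use
the terms $y_1\kdots y_n$ on the left of \eqref{5.1} as coordinates on $K^n$.

For $J\subset\{1\kdots r\}$ put
\[
T_J=(\{1\kdots m\}\setminus J)\cup\{m+j:\ j\in J\}.
\]
Let $\mathcal Y_J$ be the set of the $(m!)^2$ vectors $\by$ whose coordinates in
$T_J$ are the primitive $p$-th roots of unity in some order, and whose other
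coordinates are $t$ times the primitive $p$-th roots of unity in some order. The
corresponding $\bx$ lie in $\Ga$. They satisfy \eqref{5.1}, because the
primitive $p$-th roots of unity have sum $-1$. They are non-degenerate, because
these roots are linearly independent over $\Q$ and $t>0$.

Suppose that fewer than $2^r$ hyperplanes through the origin cover all the sets
$\mathcal Y_J$. For each $J$, one of them, say $\sum w_jy_j=0$, contains more
than $(m!)^2/2^r$ points of $\mathcal Y_J$. Apply Lemma 5.1 with $h=2^r$ to
either group of $m$ coordinates, keeping the other group fixed. It follows that
$w_j$ has a constant value $s$ on $T_J$ and a constant value $s'$ outside $T_J$.
Then $s+ts'=0$ and $(s,s')\neq(0,0)$, so $s\neq s'$. As $m\in T_J$, we get
$T_J=\{j:\ w_j=w_m\}$. So the hyperplane determines $J$. Since there are $2^r$
sets $J$, this is a contradiction.\qed

\end{document}
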